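\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pb}{\mathcal{P}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\tRP}{\widetilde{\mathcal{RP}}}
\newcommand{\kind}{K_3^{\mathrm{ind}}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\an}[1]{\langle #1\rangle}
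\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The refined cross ratio and the third homology of $\SL_2$]{The refined cross ratio, specialization and the third homology of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchinson's specialization theorem for refined pre-Bloch groups, by extending the refined cross ratio to a cocycle on all quadruples of points. We then compute $\HH_3(\SL_2(F),\Z\half)$ for every nonarchimedean local field $F$. The same argument determines the kernel of the map to $\kind(F)\half$ for every global field.
\end{abstract}

\maketitle

\section{Introduction}

For many years $\HH_3(\SL_2(\Q),\Z)$ served as an illustration, due to Lichtenbaum and recorded by Sah \cite{sah}, of how little was known about the unstable homology of linear groups. Much of what has since been learned about it rests on Hutchinson's refined pre-Bloch group $\RP(F)$ of a field $F$. This is a module over $\R_F=\Z[F^\times/(F^\times)^2]$, defined by a five-term relation whose coefficients are square classes.

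The main result of \cite{rbl}, Theorem 4.9 there, says that a valuation on $F$, with unit group $U$ and residue field $k$, gives a surjective \emph{specialization homomorphism}
\[
S_v:\RP(F)\longrightarrow \R_F\otimes_{\Z[U]}\widehat{\RP}(k),
\]
where $\widehat{\RP}(k)$ is a certain quotient of $\RP(k)$. Two applications are made of it. The first is that $\HH_3(\SL_2(F),\Z)$ is not finitely generated when $F$ is a global field. The second \cite[Theorem 6.19]{rbl} is the calculation
\begin{equation}\label{eq:local}
\HH_3(\SL_2(F),\Z\half)\cong \kind(F)\half\oplus\pb(k)\half
\end{equation}
for local fields of odd residue characteristic, other than extensions of $\Q_3$ of even degree. Here $\pb(k)$ is the classical pre-Bloch group. In this article we give simpler proofs of the theorem and of both applications.

The proof of the specialization theorem in \cite{rbl} checks the five-term relation in nine cases, most of them subdivided, according to the valuations of the arguments. It depends on a \emph{key identity} \cite[Theorem 3.12]{rbl}, which is obtained by evaluating the homology class of a subgroup of $\SL_2(F)$ of order three. Hutchinson later replaced $\widehat{\RP}(k)$ by a larger quotient $\tRP(k)$, in the appendix to \cite{dv}, and the subsequent papers \cite{Q,hmm,cc} quote the theorem in that form. The shortest proof of \eqref{eq:local} known to us is in \cite[Section 3]{Q}, where further complete fields are also treated. It takes the specialization theorem, the key identity and several results of \cite{dv} as its starting point.

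Our proof has two steps.
\begin{enumerate}
\item The refined cross ratio extends to a cocycle on \emph{all} quadruples of points of $\PP(k)$, which vanishes unless the first three points are distinct (Proposition \ref{prop:cocycle}). The key identity is one instance of the cocycle condition.
\item We pull this cocycle back to $\PP(F)$ and add up its translates, one for each homothety class of lattices. The sum is again a cocycle, and on any quadruple at most one summand is nonzero. Its values are the values of $S_v$ (Theorem \ref{thm:spec}).
\end{enumerate}
The valuations of the arguments are never compared. The proof is integral, applies to valuations of any rank, gives the larger target $\tRP(k)$, and uses nothing but the presentation of $\RP$.

For the applications we work, as Hutchinson does, with one character $\chi:F^\times\to\{\pm1\}$ at a time. We show that a nontrivial $\chi$ can occur in $\HH_3(\SL_2(F),\Z\half)$ only if it is trivial on the units of some valuation (Theorem \ref{thm:char}). This one statement replaces the study of square classes and $S_3$-orbits in \cite[Section 6]{rbl}. It gives \eqref{eq:local} for all nonarchimedean local fields (Theorem \ref{thm:local}). For every global field it gives an exact sequence
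\[
0\to\bigoplus_v\pb(k_v)\half\to \HH_3(\SL_2(F),\Z\half)\to\kind(F)\half\to0,
\]
where $v$ runs over the finite places (Theorem \ref{thm:global}). This was proved for $\Q$ in \cite{Q}, where the question of other global fields is raised. Cuitun Coronado \cite{cc} treated the norm-Euclidean imaginary quadratic fields, up to the action of the units. We know of no earlier proof in general.

Several ingredients are borrowed. The refined cross ratio of distinct points comes from \cite{cplx}. The symbols $[0]$ and $[\infty]$ appear as a notational convention in \cite{Q}, and degenerate cross ratios were already allowed by Dupont and Sah \cite{ds} over algebraically closed fields. Our construction of a valuation ring from a character follows the method of rigid elements of Ware \cite{ware} and Arason, Elman and Jacob \cite{aej}. Other debts are noted where they arise. No result of \cite{rbl,dv,Q} is assumed: what we need from those papers is proved again here.

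\section{Review of Bloch groups}

\subsection{Notation and characters}
For $x\in F^\times$ we write $\an{x}\in\R_F$ for its square class and put $\pf{x}=\an{x}-1$. The elements $\pf{x}$ generate the augmentation ideal $\I_F$. For an abelian group $A$ we put $A\half=A\otimes\Z\half$.

A \emph{character} is a homomorphism $\chi:F^\times\to\{\pm1\}$. For an $\R_F$-module $M$, let $M_\chi$ be the quotient of $M\half$ by the relations $\an{a}m=\chi(a)m$. Note that $(M_\chi)_{\chi'}=0$ if $\chi'\ne\chi$. The following principle is from \cite[Section 3]{dv}.

\begin{lem}\label{lem:lg}
The functors $M\mapsto M_\chi$ are exact. A homomorphism of $\R_F\half$-modules is surjective, or bijective, if it becomes so under each of them.
\end{lem}

\begin{proof}
Since $(\an a-\chi(a))(\an a+\chi(a))=0$, the module $M_\chi$ is the localization of $M$ in which all the elements $\an a+\chi(a)$, among them $2$, are inverted. Modulo a maximal ideal of $\R_F\half$, each $\an a$ becomes a sign $\chi(a)$. Localization at that ideal therefore factors through $M\mapsto M_\chi$.
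\end{proof}

\subsection{The refined Bloch group}
Let $F$ have at least four elements. The $\R_F$-module $\RP(F)$ has generators $[x]$, $x\in F^\times$, and relations $[1]=0$ and $S_{x,y}=0$ for $x,y\neq1$, where
\[
S_{x,y}=[x]-[y]+\an{x}\left[\frac yx\right]-\an{x^{-1}-1}\left[\frac{1-x^{-1}}{1-y^{-1}}\right]+\an{1-x}\left[\frac{1-x}{1-y}\right].
\]
The pre-Bloch group is $\pb(F)=\RP(F)/\I_F\RP(F)$. By \cite{cplx} there are $\R_F$-homomorphisms
\[
\lambda_1:\RP(F)\to\R_F,\quad [x]\mapsto\pf{1-x}\pf{x},\qquad
\lambda_2:\RP(F)\to \mathrm S^2_\Z(F^\times),\quad [x]\mapsto(1-x)\otimes x.
\]
Here $\mathrm S^2_\Z(F^\times)$ is $F^\times\otimes F^\times$ modulo the elements $x\otimes y+y\otimes x$, with trivial action of $F^\times$. The refined Bloch group is $\RB(F)=\ker\lambda_1\cap\ker\lambda_2$.

For the two smallest fields we adopt the conventions of \cite{rbl}. The group $\RP(\F_2)$ is cyclic of order $3$, with generator $C_{\F_2}$. The module $\RP(\F_3)$ has one generator $[-1]$ and one relation $2(1+\an{-1})[-1]=0$. In both cases $[1]=0$, and $\pb$ is defined as above.

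\subsection{The refined Bloch group and $\HH_3(\SL_2(F),\Z)$}
We abbreviate $\HH_3(\SL_2(F),\Z\half)$ to $\HH(F)$. Conjugation by $\GL_2(F)$ makes it an $\R_F$-module. The applications rely on the following published results, as they do in \cite{rbl}.

\begin{thm}\label{thm:known}
Let $F$ be an infinite field.
\begin{enumerate}
\item \cite[Theorem 4.3]{cplx} There is an exact sequence of $\R_F$-modules
\[
0\to\mathrm{Tor}_1^{\Z}(\mu_F,\mu_F)\half\to\HH(F)\to\RB(F)\half\to0,
\]
in which $F^\times$ acts trivially on the first term.
\item \cite[Proposition 6.4]{mirzaii} The natural map $\HH(F)/\I_F\HH(F)\to\kind(F)\half$ is an isomorphism.
\end{enumerate}
\end{thm}

We also use two standard facts about pre-Bloch groups: $2([x]+[x^{-1}])=0$ in $\pb(k)$ \cite[Section 1]{suslin}, and $\pb(\F_q)\half$ is cyclic, of order the odd part of $q+1$ \cite[Section 7]{cplx}.

\section{Some algebra in $\tRP(F)$}

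\subsection{The elements $\psi(x)$ and the constant $C_F$}
Put $\psi(x)=[x]+\an{-1}[x^{-1}]$ for $x\in F^\times$, and let $\tRP(F)$ be the quotient of $\RP(F)$ by the submodule which these elements generate. The module $\widehat{\RP}(F)$ of \cite{rbl} is a further quotient. By the first of the two facts just recalled,
\begin{equation}\label{eq:coinv}
\tRP(F)\half/\I_F\tRP(F)\half=\pb(F)\half.
\end{equation}

The next lemma is the refined form of an observation of Suslin \cite{suslin}; compare \cite[Section 3.2]{rbl}.

\begin{lem}\label{lem:C}
Let $F$ have at least four elements. The element $C(x)=[x]+\an{-1}[1-x]$ of $\tRP(F)$ does not depend on $x\in F\setminus\{0,1\}$. Its value $C_F$ satisfies $\an{-1}C_F=C_F$ and $3C_F=0$.
\end{lem}

\begin{proof}
In $S_{x,y}+\an{-1}S_{1-x,1-y}$ the first two terms of each relation contribute $C(x)-C(y)$. The others pair off to give
\[
\an x\psi\left(\frac yx\right)-\an{x^{-1}-1}\psi\left(\frac{1-x^{-1}}{1-y^{-1}}\right)+\an{1-x}\psi\left(\frac{1-x}{1-y}\right)=0.
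\]
So $C(x)=C(y)$. Moreover $\an{-1}C(x)=C(1-x)$, and
\[
C(x)+C\left(\frac1{1-x}\right)+C(1-x^{-1})=\psi(x)+\psi\left(\frac1{1-x}\right)+\psi(1-x^{-1})=0.\qedhere
\]
\end{proof}

The constant $C_{\F_2}$ has already been defined, and we put $C_{\F_3}=\psi(-1)=0$. In all cases $C_F$ is the image of the element so named in \cite{rbl}. Now define $[0]=C_F$ and $[\infty]=-C_F$. Then, for every field $F$ and every $x\in\PP(F)$,
\begin{equation}\label{eq:sym}
\an{-1}[x^{-1}]=-[x],\qquad \an{-1}[1-x]=C_F-[x].
\end{equation}
At $x=\infty$ the second identity says that $3C_F=0$.

\subsection{The refined cross ratio}
For a function $\phi$ from $\PP(F)^n$ to an abelian group, let
\[
\delta\phi(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i\phi(x_0,\dots,\widehat{x_i},\dots,x_n).
\]
We call $\phi$ \emph{alternating} if it changes sign under transpositions and vanishes on tuples with a repeated entry. In that case $\delta\phi$ is also alternating. If $\phi$ takes values in an $\R_F$-module, we call it \emph{equivariant} if $\phi(g\xi)=\an{\det g}\phi(\xi)$ for all $g\in\GL_2(F)$ and all tuples $\xi$.

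\begin{lem}\label{lem:five}
Let $\phi$ be equivariant on $\PP(F)^4$, let $x\in F\setminus\{0,1\}$ and let $y\in\PP(F)$. Then $\delta\phi(0,\infty,1,x,y)$ is obtained from $S_{x,y}$ by replacing each symbol $[z]$ with $\phi(0,\infty,1,z)$.
\end{lem}

\begin{proof}
The transformations
\[
z\mapsto\frac{1-x}{1-z},\qquad z\mapsto\frac{1-x^{-1}}{1-z^{-1}},\qquad z\mapsto\frac zx
\]
carry $(\infty,1,x)$, $(0,1,x)$ and $(0,\infty,x)$ respectively to $(0,\infty,1)$. Their determinants have square classes $\an{1-x}$, $\an{x^{-1}-1}$ and $\an x$. This accounts for the first three terms of $\delta\phi$, and the other two give $-[y]+[x]$.
\end{proof}

Define $f=f_F:\PP(F)^4\to\tRP(F)$ as follows. If $a,b,c$ are distinct, then $(a,b,c,d)=g(0,\infty,1,x)$ for a unique $x\in\PP(F)$ and a matrix $g\in\GL_2(F)$ which is unique up to a scalar. We put
\[
f(a,b,c,d)=\an{\det g}[x].
\]
If $a,b,c$ are not distinct, we put $f(a,b,c,d)=0$. The function $f$ is equivariant. By Lemma \ref{lem:five} and the defining relations, $\delta f$ vanishes on any five distinct points. In fact distinctness is not needed.

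\begin{prop}\label{prop:cocycle}
For every field $F$, we have $\delta f=0$ on the whole of $\PP(F)^5$.
\end{prop}

\begin{proof}
Write $f_e(a,b,c)=f(a,b,c,e)$. The maps $z\mapsto z^{-1}$ and $z\mapsto1-z$ have determinant $-1$, and each transposes two of $0,\infty,1$. So if $(a,b,c)=g(0,\infty,1)$, then \eqref{eq:sym} gives
\[
f_e(b,a,c)=-f_e(a,b,c),\qquad f_e(c,b,a)=\an{\det g}C_F-f_e(a,b,c).
\]
The term $\an{\det g}C_F$ does not depend on $e$. Hence $f_e-f_{e'}$ is alternating for all $e,e'$, and so is $\delta f_e-\delta f_{e'}$.

Since $[1]=0$, the function $f$ vanishes when its last two arguments agree. Thus $\delta f_d(a,b,c,d)=-f(a,b,c,d)$, and therefore
\begin{equation}\label{eq:diff}
\delta f(a,b,c,d,e)=(\delta f_e-\delta f_d)(a,b,c,d).
\end{equation}
The right side vanishes unless $a,b,c,d$ are distinct. This settles the case $F=\F_2$.

Suppose that $a,b,c,d$ are distinct and that $|F|\geq4$. We may assume that $e$ is one of these four points. Choose a fifth point $z$. For each $y\in\{a,b,c,d\}$ we have
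\[
(\delta f_z-\delta f_y)(a,b,c,d)=0.
\]
Indeed, by alternation we may move $y$ to the last place, and then by \eqref{eq:diff} the expression is a value of $\delta f$ on five distinct points. Subtracting the case $y=e$ from the case $y=d$ shows that \eqref{eq:diff} vanishes.

Finally let $F=\F_3$. Then $C_F=0$, so $f$ vanishes on tuples with a repeated entry and is alternating in its first three arguments. Also $f(0,\infty,-1,1)=\an{-1}[-1]=-f(0,\infty,1,-1)$. Hence $f$ is alternating, and so is $\delta f$. As $\PP(\F_3)$ has only four points, $\delta f=0$.
\end{proof}

We obtain the key identity, in the form in which it is used in \cite{Q,hmm}.

\begin{cor}\label{cor:key}
For $x\in F\setminus\{0,1\}$ we have $(1-\an{-x})[x]=\an{1-x}(1-\an x)C_F$ in $\tRP(F)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:five}, the equation $\delta f(0,\infty,1,x,1)=0$ reads
\[
[x]+\an x[x^{-1}]+(\an{1-x}-\an{x^{-1}-1})[\infty]=0.
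\]
Substitute $[x^{-1}]=-\an{-1}[x]$ and $[\infty]=-C_F$.
\end{proof}

\section{Valuations and specialization}

Let $v:F^\times\to\Gamma$ be a surjective valuation, where $\Gamma$ is any ordered abelian group. Denote its ring, maximal ideal, unit group and residue field by $\OO$, $\MM$, $U$ and $k$, adding a subscript $v$ when necessary. The reduction map $\PP(F)\to\PP(k)$, $x\mapsto\bar x$, is compatible with the action of $\GL_2(\OO)$. The group $U$ acts on $\tRP(k)$ through $k^\times$.

\begin{thm}\label{thm:spec}
There is a surjective homomorphism of $\R_F$-modules
\[
S_v:\RP(F)\to\R_F\otimes_{\Z[U]}\tRP(k),\qquad
[a]\mapsto 1\otimes[\bar a]=
\begin{cases}
1\otimes[\bar a],& v(a)=0,\\
1\otimes C_k,& v(a)>0,\\
-(1\otimes C_k),& v(a)<0.
\end{cases}
\]
It factors through $\tRP(F)$.
\end{thm}

\begin{proof}
For the trivial valuation $S_v$ is the quotient map. So let $v$ be nontrivial; then $F$ is infinite.

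Put $G=\GL_2(F)$ and $G_0=F^\times\cdot\GL_2(\OO)$. An element $h\in G$ lies in $G_0$ if and only if $h(0),h(\infty),h(1)$ have distinct reductions. Necessity is clear. For sufficiency, represent $h(\infty)$ and $h(0)$ by unimodular vectors $e_1,e_2\in\OO^2$. These form a basis, and $h(1)$ is represented by $u_1e_1+u_2e_2$ with $u_1,u_2\in U$. The matrix with columns $u_1e_1,u_2e_2$ lies in $\GL_2(\OO)$ and is a scalar multiple of $h$.

For $g\in G$ and $\xi\in\PP(F)^4$ define
\[
\Phi_g(\xi)=\an{\det g}\otimes f_k\bigl(\,\overline{g^{-1}\xi}\,\bigr).
\]
Since $f_k$ is equivariant, $\Phi_g$ depends only on the coset $gG_0$. By Proposition \ref{prop:cocycle}, $\delta\Phi_g=0$.

Now $\Phi_g(\xi)=0$ unless the first three points of $g^{-1}\xi$ have distinct reductions. If the first three points of $\xi$ are not distinct, no coset has this property. If $\xi=h(0,\infty,1,x)$, then $hG_0$ is the only coset that has it. Hence the sum
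\[
\Phi=\sum_{gG_0\in G/G_0}\Phi_g
\]
is well defined, satisfies $\delta\Phi=0$, and has the values
\[
\Phi\bigl(h(0,\infty,1,x)\bigr)=\an{\det h}\otimes[\bar x].
\]
In particular $\Phi$ is equivariant. By Lemma \ref{lem:five}, the elements $1\otimes[\bar x]$ satisfy all the relations $S_{x,y}$, so $S_v$ exists. These elements generate the target, and $S_v(\psi(x))=0$ by \eqref{eq:sym}.
\end{proof}

\begin{rem}
Composing with $\tRP(k)\to\widehat{\RP}(k)$ gives \cite[Theorem 4.9]{rbl}. The passage from $\Phi_1$ to $\Phi$ is the usual transfer from $G_0$ to $G$. When $v$ is discrete, $G/G_0$ is the vertex set of the Bruhat--Tits tree \cite{serre}, and the coset that contributes to $\Phi(a,b,c,d)$ is the centre of the triangle with ends $a,b,c$.
\end{rem}

The effect of $S_v$ on refined Bloch groups, described in \cite[Section 4.3]{rbl}, follows quickly. Expanding, and using $\pf x(1+\an x)=0$, we find
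\begin{equation}\label{eq:lampsi}
\lambda_1(\psi(x))=\pf x\bigl(\an{1-x}(1+\an x)-1-\an{-1}\bigr)=-(1+\an{-1})\pf x.
\end{equation}
Write $e^{\pm}_a=(1\pm\an a)/2$.

\begin{cor}\label{cor:rho}
Let $\rho:\R_F\to\R_k$ be a ring homomorphism with $\rho(\an u)=\an{\bar u}$ for $u\in U$. Then $[a]\mapsto[\bar a]$ defines a surjective $\rho$-linear map $S_\rho:\RP(F)\to\tRP(k)$.

If $v(\pi)\notin2\Gamma$, then $\rho$ can be chosen with $\rho(\an\pi)=-1$. For any such $\rho$, the image of $\RB(F)$ contains $2(1+\an{-1})\tRP(k)$, and $S_\rho$ induces surjections
\[
e^-_\pi e^+_{-1}\RB(F)\half\to e^+_{-1}\tRP(k)\half,\qquad e^-_\pi\RB(F)\half\to\pb(k)\half.
\]
\end{cor}

\begin{proof}
The map $S_\rho$ is $S_v$ followed by $r\otimes m\mapsto\rho(r)m$. If $v(\pi)\notin2\Gamma$, then $\an\pi$ lies outside the subspace $U/U^2$ of the $\F_2$-vector space $F^\times/(F^\times)^2$, so we may prescribe $\rho(\an\pi)=-1$.

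For $x\neq0,1$, the element $(1+\an{-1})[x]+\pf{1-x}\psi(x)$, which we take from \cite[Section 2]{dv}, lies in $\ker\lambda_1$ by \eqref{eq:lampsi}. Its product with $\pf\pi$ also lies in $\ker\lambda_2$, hence in $\RB(F)$, and $S_\rho$ sends this product to $-2(1+\an{-1})[\bar x]$. This proves the statement about the image. The two surjections follow on inverting $2$, applying the idempotents and using \eqref{eq:coinv}.
\end{proof}

\section{Characters and valuations}\label{sec:char}

In this section $F$ is an infinite field and $\chi$ is a \emph{nontrivial} character. We write $C$ for $C_F$, and keep the notation $[x]$ for the image of a generator in any quotient.

\subsection{The sign of $\chi(-1)$}
The following is due to Hutchinson \cite[Section 4]{dv}. The last paragraph of the proof follows \cite[Lemma 6.18]{rbl}.

\begin{prop}\label{prop:sign}
If $\chi(-1)=1$, the natural map $\HH(F)_\chi\to\tRP(F)_\chi$ is an isomorphism. If $\chi(-1)=-1$, then $\HH(F)_\chi=0$.
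\end{prop}

\begin{proof}
The functor $M\mapsto M_\chi$ is exact and kills modules with trivial action. So by Theorem \ref{thm:known}(1), $\HH(F)_\chi$ is the kernel of
\[
\lambda:\RP(F)_\chi\to\Z\half,\qquad [x]\mapsto(\chi(1-x)-1)(\chi(x)-1).
\]
For $x\ne1$ and $xy\neq1$, the relation $S_{x,xy}+\an{-1}S_{1/x,1/(xy)}=0$ reads $\psi(xy)=\psi(x)+\an x\psi(y)$. Fix $a$ with $\chi(a)=-1$. For $b\neq1,a^{-1}$, expanding $\psi(ab)$ in both orders gives $2\psi(b)=(1-\chi(b))\psi(a)$ in $\RP(F)_\chi$. Also $\psi(a^{-1})=\chi(-1)\psi(a)$. Therefore
\[
\tRP(F)_\chi=\RP(F)_\chi\big/\Z\half\psi(a).
\]
If $\chi(-1)=1$, then $\lambda(\psi(a))=4$ by \eqref{eq:lampsi}. This is a unit, so $\ker\lambda$ maps isomorphically onto the quotient.

If $\chi(-1)=-1$, take $a=-1$. Then $\psi(a)=0$, so $\RP(F)_\chi=\tRP(F)_\chi$. In this module $C=-C$, so $C=0$. Hence $[1-x]=[x]$ by \eqref{eq:sym}, and $(1+\chi(x))[x]=0$ by Corollary \ref{cor:key}. Thus $[x]=0$ unless $\chi(x)=\chi(1-x)=-1$. If $x$ and $y$ both satisfy this condition, the last three arguments in $S_{x,y}$ lie in $\ker\chi$, so $[x]=[y]$. The module is therefore zero or generated by a single element on which $\lambda$ takes the value $4$. So $\lambda$ is injective.
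\end{proof}

\subsection{The valuation attached to a character}
Suppose now that $\chi(-1)=1$, and put $M=\tRP(F)_\chi$. By \eqref{eq:sym} and Corollary \ref{cor:key}, in $M$ we have
\begin{equation}\label{eq:rules}
[x^{-1}]=-[x],\qquad[1-x]=C-[x],\qquad [x]=\chi(1-x)C\quad\text{if }\chi(x)=-1.
\end{equation}
Define
\[
T=\{t\in F^\times\mid\chi(t)=-1,\ \chi(1-t)=1\},\qquad W=\{x\in F^\times\mid xT=T\},\qquad N=T\cup TT,
\]
where $TT$ is the set of products of two elements of $T$. (Elements of $T$ also play a central role in \cite[Section 5]{Q}.) If $\chi(x)=-1$, then $\chi(1-x^{-1})=-\chi(1-x)$, so exactly one of $x$ and $x^{-1}$ lies in $T$. In particular $T$ is nonempty, and $W$ is a subgroup of $\ker\chi$.

\begin{lem}\label{lem:N}
We have $F^\times=W\cup N\cup N^{-1}$, and $[x]=C$ in $M$ for all $x\in N$.
\end{lem}

\begin{proof}
If $\chi(x)=-1$, then $x\in T\cup T^{-1}$. Suppose that $\chi(x)=1$ and $x\notin W$. After replacing $x$ by $x^{-1}$ if necessary, there is an $s\in T$ with $xs\notin T$. Then $(xs)^{-1}\in T$, so $x^{-1}\in TT$. This proves the first statement.

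For $t\in T$ we have $[t]=C$ by \eqref{eq:rules}. For $s,t\in T$ the relation $S_{1/s,t}$ becomes
\[
0=-2C-[st]-[\alpha]-[\beta],\qquad \alpha=\frac{1-s}{1-t^{-1}},\quad\beta=\frac{1-s^{-1}}{1-t}.
\]
Here $\chi(\alpha)=\chi(\beta)=-1$ and $1-\alpha=s(1-\beta)$. So $[\alpha]+[\beta]=0$ by \eqref{eq:rules}, and $[st]=-2C=C$.
\end{proof}

The inverse map in the next lemma is constructed as in \cite[Lemma 6.16]{rbl}.

\begin{lem}\label{lem:iso}
Let $v$ be a valuation with $\chi(U)=1$ and $\MM\setminus\{0\}\subset N$. Then $S_v$ induces an isomorphism $M\cong\pb(k)\half$.
\end{lem}

\begin{proof}
As $\chi(U)=1$, Theorem \ref{thm:spec} and \eqref{eq:coinv} give a surjection $M\to\pb(k)\half$, $[x]\mapsto[\bar x]$. By Lemma \ref{lem:N} and \eqref{eq:rules}, the element $[x]\in M$ equals $C$, $0$ or $-C$ when $\bar x$ is $0$, $1$ or $\infty$ respectively. If two units $x,y$ have the same reduction, different from $1$, then the last three arguments in $S_{x,y}$ reduce to $1$, so $[x]=[y]$. Thus $[x]$ depends only on $\bar x$.

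If $|k|\geq4$, each defining relation of $\pb(k)$ lifts to a relation $S_{x,y}$ whose coefficients are square classes of units. So $[\bar x]\mapsto[x]$ defines a homomorphism $\pb(k)\half\to M$. It sends $C_k$ to $C$, and is therefore the required inverse. If $k=\F_2$, the inverse is $C_k\mapsto C$. If $k=\F_3$, then $[-1]=0$ and $C=[-1]+[2]=2[-1]=0$ by \eqref{eq:rules}, so both groups vanish.
\end{proof}

\begin{prop}\label{prop:val}
If $M\neq0$, then $\OO=W\cup N\cup\{0\}$ is a valuation ring of $F$, with unit group $W$ and maximal ideal $N\cup\{0\}$.
\end{prop}

\begin{proof}
We first show that $1-t\in W$ for every $t\in T$. By Lemma \ref{lem:N}, every $y\in F^\times$ with $[y]\neq\pm C$ lies in $W$. Since $[1-t]=0$, this settles the case $C\neq0$.

If $C=0$, choose $x\in F^\times$ with $[x]\neq0$. Then $x$ and $1-x$ lie in $W$. The second, third and fourth arguments in $S_{x,t}$ lie outside $\ker\chi$, so those terms vanish by \eqref{eq:rules}. Hence $[(1-x)/(1-t)]=-[x]\neq0$. So $(1-x)/(1-t)\in W$, and again $1-t\in W$.

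The rest of the proof does not involve $M$. If $t\in T$, then $t/(t-1)\in T$, and multiplying by $1-t\in W$ gives $-t\in T$. So $-1\in W$. The identity
\[
1-tm=(1-t)\left(1-t\cdot\frac{m-1}{1-t}\right)
\]
now shows that if $t\in T$ and $1-m\in W$, then $1-tm\in W$. By induction, $1-m\in W$ for every nonempty product $m$ of elements of $T$. In particular, a product of three elements of $T$ lies in $T$. Thus
\[
NN\subset N,\qquad WN=N,\qquad 1-N\subset W.
\]
Since $0\notin W$, we have $1\notin N$, and so $N$ is disjoint from $W$ and from $N^{-1}$. Hence $\OO$ is closed under multiplication and its invertible elements form the group $W$. By Lemma \ref{lem:N}, it contains $x$ or $x^{-1}$ for each $x\in F^\times$.

Next, $1-x\in\OO$ for all $x\in\OO$. This is clear unless $x\in W\setminus\{1\}$. In that case, if $1-x\notin\OO$, then $m=(1-x)^{-1}\in N$, and $1-m=-xm$ lies in both $W$ and $N$, which is impossible. Finally, for nonzero $a,b\in\OO$ we may assume that $b/a\in\OO$, and then $a+b=a(1+b/a)\in\OO$.
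\end{proof}

For a discrete valuation $v:F^\times\to\Z$, let $\chi_v(a)=(-1)^{v(a)}$. Part (1) of the following theorem is \cite[Theorem 3.7]{Q}.

\begin{thm}\label{thm:char}
Let $F$ be an infinite field.
\begin{enumerate}
\item For every discrete valuation $v$, the map $S_v$ induces an isomorphism $\HH(F)_{\chi_v}\cong\pb(k_v)\half$.
\item If $\chi$ is a nontrivial character with $\HH(F)_\chi\neq0$, then there is a valuation $v$ on $F$ such that $\chi(U_v)=1$ and $\HH(F)_\chi\cong\pb(k_v)\half$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts $\chi(-1)=1$ and $\HH(F)_\chi\cong M$, by Proposition \ref{prop:sign}. For $\chi=\chi_v$, the set $T$ consists of the elements of odd positive valuation, so $N=\MM_v\setminus\{0\}$ and Lemma \ref{lem:iso} applies. For (2), apply the same lemma to the valuation given by Proposition \ref{prop:val}.
\end{proof}

\section{Applications: global fields}

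By Theorem \ref{thm:known}(2), $\I_F\HH(F)$ is the kernel of the surjection $\HH(F)\to\kind(F)\half$. The first assertion below contains \cite[Theorem 5.1]{rbl}.

\begin{thm}\label{thm:global}
Let $\mathcal V$ be a set of discrete valuations on an infinite field $F$, such that each $a\in F^\times$ is a unit at almost all of them. Then the maps $S_v$ induce a surjection of $\R_F$-modules
\[
\I_F\HH(F)\to\bigoplus_{v\in\mathcal V}\pb(k_v)\half,
\]
where $F^\times$ acts on the summand indexed by $v$ through $\chi_v$. If $F$ is a global field and $\mathcal V$ is the set of all its finite places, this map is an isomorphism.
\end{thm}

\begin{proof}
An element of $\pf a\HH(F)$ maps to zero in $\HH(F)_{\chi_v}$ whenever $v(a)=0$, so the image does lie in the direct sum. We apply Lemma \ref{lem:lg}. At the trivial character both sides vanish, and at a nontrivial character $\chi$ the left side becomes $\HH(F)_\chi$.

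The characters $\chi_v$ are distinct, by weak approximation. So at $\chi=\chi_v$ the map is the isomorphism of Theorem \ref{thm:char}(1), and at every other character the right side vanishes. This proves surjectivity.

Every nontrivial valuation of a global field is a finite place $v$, and $\chi_v$ is the only nontrivial character which is trivial on $U_v$. So in the global case the left side also vanishes at the other characters, by Theorem \ref{thm:char}(2).
\end{proof}

\begin{cor}
If $F$ is a global field, then $\HH_3(\SL_2(F),\Z)$ is not finitely generated.
\end{cor}

\begin{proof}
The group $\pb(\F_q)\half$ vanishes only if $q+1$ is a power of $2$, which forces $q$ to be a prime congruent to $3$ modulo $4$. So infinitely many summands in Theorem \ref{thm:global} are nonzero, and $\HH(F)$ is not finitely generated over $\Z\half$.
\end{proof}

\section{The third homology of $\SL_2$ of local fields}

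\begin{thm}\label{thm:local}
Let $F$ be complete with respect to a discrete valuation $v$ with finite residue field $k$. Then there is an isomorphism of $\R_F\half$-modules
\[
\HH_3(\SL_2(F),\Z\half)\cong\kind(F)\half\oplus\pb(k)\half,
\]
where $a\in F^\times$ acts trivially on the first summand and as $(-1)^{v(a)}$ on the second.
\end{thm}

\begin{proof}
By Theorems \ref{thm:known}(2) and \ref{thm:char}(1), the two summands are the quotients $\HH(F)_\chi$ for the trivial character and for $\chi_v$. By Lemma \ref{lem:lg} it remains to show that $\HH(F)_\chi=0$ for all other $\chi$. In view of Theorem \ref{thm:char}(2), we must show that if $\chi$ is nontrivial and $\chi(U_w)=1$ for some valuation $w$, then $\chi=\chi_v$.

Suppose that some $a\in\MM_v$ has $w(a)<0$. Choose $b$ with $\chi(b)=-1$; inverting it if necessary, we may assume that $w(b)<0$. For large $n$ the element $c=a^{2n}b$ lies in $\MM_v$, so $c=z^2+z$ for some $z\in F$ by Hensel's lemma. Since $w(c)<0$, we have $w(z)<0$. Hence $c=z^2(1+z^{-1})$ with $1+z^{-1}\in U_w$. This gives $\chi(b)=\chi(c)=1$, a contradiction.

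Thus $\MM_v\subset\OO_w$. For $u\in U_v$, both $u^{|k|-1}$ and its inverse lie in $1+\MM_v\subset\OO_w$, so $w(u)=0$. Therefore $\chi(U_v)=1$, and $\chi=\chi_v$.
\end{proof}

\begin{rem}
Theorem \ref{thm:spec} holds over $\Z$. In Sections \ref{sec:char}--7 we invert $2$ throughout, as is done for the corresponding results of \cite{rbl}, and we make no claim about the $2$-primary torsion of $\HH_3(\SL_2(F),\Z)$.
\end{rem}

\end{document}
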